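# Positively Hyperbolic Varieties, Non-Crossing Faces, and Realizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positively hyperbolic varieties are the analogues of stable polynomials in higher codimension. Rincón, Vinzant, and Yu proved that the maximal faces of their tropicalizations satisfy a non-crossing condition. We extend this to all faces: each component of each initial degeneration that meets the torus is a product along a non-crossing partition, and this partition controls its tropical lineality space. We then show that the converse of their theorem fails, even when multiplicities are ignored, in every positive dimension and every codimension at least two. It also fails for hypersurfaces in at least eight variables. On the other hand, all large dilates of a simple generalized permutohedron are Newton polytopes of stable polynomials. Hence hyperbolic polymatroids satisfy no linear inequalities beyond the polymatroid axioms.

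## 1. Introduction

Restrictions on the zeros of a polynomial often force combinatorial structure on its coefficients. Let $H$ be the open upper half-plane. A polynomial in $n$ variables is *stable* if it has no zeros in $H^n$. By work of Choe, Oxley, Sokal, and Wagner [COSW] and Brändén [B1], the support of a homogeneous stable polynomial is *$M$-convex*. This means that it is the set of lattice points of an integral *generalized permutohedron*, a polytope with all edges in directions $e_i-e_j$.

Building on the hyperbolic varieties of Shamovich and Vinnikov [SV], Rincón, Vinzant, and Yu [RVY] carried stability over to higher codimension. An equidimensional variety $X\subset\mathbb C^n$ of codimension $c$ is *positively hyperbolic* if no point of $X$ has as its imaginary part a nonzero vector of a subspace in the positive Grassmannian $\mathrm{Gr}_+(c,n)$. The definition also makes sense over the field $K$ of complex Puiseux series.

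Their main result [RVY, Theorem 4.6] says that each maximal face of $\operatorname{trop}(X)$ is parallel to a space spanned by $0/\pm1$ vectors with disjoint, non-crossing supports. For homogeneous $X$ these are $0/1$ vectors. They proved a converse for toric varieties, fan curves, and Bergman fans. They asked whether the converse holds set-theoretically for all curves, and whether the theorem extends to faces of lower dimension [RVY, Questions 7.1 and 7.2].

In Section 2 we study the circuit polynomials of a positively hyperbolic variety. In Section 3 we use them to extend the theorem to every point of the tropicalization.

**Theorem 3.1.** *Let $X\subset K^n$ be positively hyperbolic, let $w\in\operatorname{trop}(X)$, and let $Y$ be an irreducible component of $\operatorname{in}_w(X)$ that meets the torus. Then $Y$ is defined over $\mathbb R$, and $Y=Y_1\times\dots\times Y_r$ with $Y_i\subset\mathbb C^{E_i}$ for a non-crossing partition $E_1,\dots,E_r$ of $[n]$. The lineality space of $\operatorname{trop}(Y_i)$ is zero or is spanned by a vector in $\{\pm1\}^{E_i}$. If $X$ is homogeneous, it is spanned by the all-ones vector.*

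For $w$ in the interior of a maximal face, $\operatorname{trop}(Y)$ is the space parallel to that face, and we recover the theorem of [RVY]. When $\operatorname{trop}(X)$ is tropically smooth, all of its faces are non-crossing (Corollary 3.2), as was anticipated in [RVY]. In general one has to pass to components.

**Example 1.1.** The quadric $f=x_1x_3+(x_1+x_3)(x_2+x_4)$ is irreducible. It is stable, being the second elementary symmetric polynomial in $x_1,x_3,x_2+x_4$. Its initial form at $w=(1,0,1,0)$ is $(x_1+x_3)(x_2+x_4)$. The face containing $w$ thus spans $\langle(1,0,1,0),(0,1,0,1)\rangle$, and these supports cross. So Question 7.2 has a negative answer as stated. The two components have the non-crossing partitions $13|2|4$ and $24|1|3$. ◇

Ideally the non-crossing condition would characterize tropicalizations. Call $\Sigma\subset\mathbb R^n$ a *non-crossing variety* if it is the support of a pure rational polyhedral complex, balanced with positive weights, whose maximal faces are each parallel to the span of the indicator vectors of a non-crossing partition of $[n]$. Let $k$ be its dimension in $\mathbb R^n/\mathbb R\mathbf 1$ and $c$ its codimension. Call $\Sigma$ *realizable* if it equals $\operatorname{trop}(X)$, as a set, for a homogeneous positively hyperbolic $X\subset K^n$.

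With prescribed multiplicities, counterexamples to the converse were known. They come from the Fano matroid [B1], from all non-regular binary matroids [BG], and from a cubic curve in [RVY, §5]. Those arguments do not exclude realizations of higher degree. In Sections 4 and 5 we exclude all degrees at once.

**Theorem 5.3.** *There are non-crossing varieties that are not realizable*

*(a) for all $k\ge1$ and $c\ge2$;*

*(b) among fans, for all $k\ge 2$ and $c\ge2$;*

*(c) among fans, for $c=1$ and all $n\ge8$.*

Part (a) answers Question 7.1 negatively. The converse is trivial for $k=0$. It holds for fan curves [RVY, Theorem 5.2], and plane curves are covered by Speyer's hive theorem [S1, B2]. Thus, for fans and for general complexes, the only cases we leave undecided are hypersurfaces with $4\le n\le7$.

In Section 6 we prove that for hypersurfaces the converse nevertheless holds generically.

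**Theorem 6.5.** *Let $P\subset\mathbb R^n_{\ge0}$ be a simple integral generalized permutohedron. For all sufficiently large integers $m$, the polytope $mP$ is the Newton polytope of a homogeneous stable polynomial.*

The rank functions of supports of homogeneous stable polynomials are the *hyperbolic polymatroids*. They can violate Ingleton's inequality [B3, AB]. Theorem 6.5 implies that they satisfy no linear inequality that fails for some polymatroid (Corollary 6.6). The main tool is a local criterion for stability, Theorem 6.2. It is a multivariate relative of a theorem of Hutchinson [H], which Brändén used in [B2] to reprove the hive theorem.

## 2. Positively hyperbolic varieties

For a real vector $v$, let $\operatorname{var}(v)$ be its number of sign changes when zeros are ignored. Let $\overline{\operatorname{var}}(v)$ be the largest number of sign changes obtained by assigning signs to the zeros. We use the following facts from [RVY], numbered as in the arXiv version.

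**(H1)** A variety of pure codimension $c$ is positively hyperbolic if and only if $\overline{\operatorname{var}}(\operatorname{Im}x)\ge c$ at all of its points (Proposition 2.6). In particular, the property passes to components.

**(H2)** For each nonempty $J\subset[n]$ there is $\sigma\in\{\pm1\}^J$ such that every $v\in\mathbb R^n$ with signs $\sigma$ on $J$ has $\overline{\operatorname{var}}(v)\le n-|J|$ (Lemma 2.8).

**(H3)** Initial degenerations preserve positive hyperbolicity (Proposition 4.1). So does forgetting the last coordinate of an irreducible variety and taking the closure (Lemma 3.6, whose proof also works over $K$).

**(H4)** The algebraic matroid of an irreducible positively hyperbolic variety defined over $\mathbb R$ is a positroid (Corollary 3.12). Hence its connected components form a non-crossing partition [ARW, Theorem 7.6].

**(H5)** The edges of the Newton polytope of a positively hyperbolic hypersurface are parallel to vectors $e_i$ or $e_i\pm e_j$ (the case $c=1$ of Theorem 4.6).

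The class of polynomials that are stable or zero is closed under products, limits, differentiation, positive scaling and identification of variables, real specialization, and the inversion $x_i\mapsto-1/x_i$ followed by clearing denominators [W, §2]. Consequently, if $\sum_j u^jg_j$ is stable, then each $g_j$ and each $g_j+ug_{j+1}$ is stable or zero. The nonzero coefficients of a homogeneous stable polynomial all have the same argument [COSW, Theorem 6.1]. This has the following consequence.

**Lemma 2.1.** *If $f(x,y)$ is stable and homogeneous in the group of variables $x$, then $f=g(x)h(y)$.*

*Proof.* Write $f=\sum f_\alpha(y)x^\alpha$. When all coordinates of $y$ lie in $H$, the polynomial $f(\cdot,y)$ is homogeneous and stable. So the ratio of any two nonzero $f_\alpha$ is real on a nonempty open set, and is therefore constant. ∎

Let $Y\subset\mathbb C^n$ be irreducible. For a circuit $C$ of its algebraic matroid, let $f_C$ be the irreducible polynomial in the variables of $C$ that vanishes on $Y$. It involves all of these variables.

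**Lemma 2.2.** *Let $Y\subset\mathbb C^n$ be irreducible and positively hyperbolic. For every circuit $C$ there is $\sigma\in\{\pm1\}^C$ such that $f_C(\sigma x)$ has no zeros in $H^C\cup(-H)^C$. Moreover, $Y$ is defined over $\mathbb R$.*

*Proof.* Choose $j\in C$ and a basis $B\supset C\setminus j$, and put $J=B\cup j$. The projection of $Y$ to $\mathbb C^J$ is dense, in the Euclidean topology, in the hypersurface $f_C=0$. Take $\sigma$ from (H2). Since $n-|J|<\operatorname{codim}Y$, fact (H1) shows that the projection misses the open sets $\pm\prod_{i\in J}\sigma_iH$. Hence so does the hypersurface.

Now fix a basis $B$ and a general point $p\in\mathbb R^B$. For $j\notin B$, substitute $p$ into the polynomial of the circuit in $B\cup j$. The result is a nonzero polynomial in $x_j$, and by Hurwitz's theorem it has no zeros in $\pm H$. So all points of $Y$ over $p$ are real. Such points are Zariski dense in $Y$. ∎

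## 3. Initial degeneration and tropicalization

We use the minimum convention, and we write $\operatorname{in}_w(X)\subset\mathbb C^n$ for the variety of the $t$-initial ideal. The star of $\operatorname{trop}(X)$ at $w$ is $\operatorname{trop}(\operatorname{in}_wX)$, and $\operatorname{in}_{w+\epsilon u}X=\operatorname{in}_u(\operatorname{in}_wX)$ for small $\epsilon>0$ [MS, §§2.4, 3.3]. The *lineality space* of a fan is the largest linear subspace whose translations preserve its support.

**Theorem 3.1.** *Let $X\subset K^n$ be positively hyperbolic, let $w\in\operatorname{trop}(X)$, and let $Y$ be an irreducible component of $\operatorname{in}_w(X)$ that meets the torus. Then $Y$ is defined over $\mathbb R$, and $Y=Y_1\times\dots\times Y_r$ with $Y_i\subset\mathbb C^{E_i}$ for a non-crossing partition $E_1,\dots,E_r$ of $[n]$. The lineality space of $\operatorname{trop}(Y_i)$ is zero or is spanned by a vector in $\{\pm1\}^{E_i}$. If $X$ is homogeneous, it is spanned by the all-ones vector.*

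*Proof.* By (H1) and (H3), $Y$ is positively hyperbolic, so it is defined over $\mathbb R$ by Lemma 2.2. By (H4), the connected components $E_1,\dots,E_r$ of its algebraic matroid are non-crossing. Let $Y_i$ be the closure of the projection of $Y$ to $\mathbb C^{E_i}$. The product of the $Y_i$ is irreducible, contains $Y$, and has dimension $\sum\operatorname{rank}(E_i)=\dim Y$. It therefore equals $Y$.

Let $u$ be in the lineality space of $\operatorname{trop}(Y_i)$. We claim that $|u_j|$ is constant on $E_i$. Any two elements of $E_i$ lie in a common circuit, so it suffices to prove this on a circuit $C\subset E_i$ with $|C|\ge2$.

Let $f=f_C(\sigma x)$ be as in Lemma 2.2. Its tropical hypersurface is the projection of $\operatorname{trop}(Y_i)$, so it is invariant under $\mathbb Ru_C$. Thus all edges of the Newton polytope of $f$ are orthogonal to $u_C$. By (H5), they are parallel to vectors $e_j$ or $e_j\pm e_l$. Invert the variables with $u_j<0$. This keeps $f$ stable and irreducible, and it lets us assume that $u_C\ge0$. We may also assume that $u_C\neq0$.

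Let $A\subset C$ be the set on which $u_C$ is largest. An edge direction that involves some $j\in A$ and is orthogonal to $u_C$ must be $\pm(e_j-e_l)$ with $l\in A$. Hence $f$ is homogeneous in the variables of $A$. By Lemma 2.1 and irreducibility, $A=C$, which proves the claim.

A space of dimension at least two contains a nonzero vector with a zero coordinate. The claim therefore shows that the lineality space is zero or is spanned by a $\pm1$ vector. If $X$ is homogeneous, then so are $Y$ and all the $Y_i$, and the all-ones vector lies in the lineality space. ∎

Call a balanced fan *irreducible* if no proper nonempty subset of it supports a positively weighted balanced fan of the same dimension. Bergman fans are irreducible [FR, §2]. So the following applies at every point of a tropically smooth variety.

**Corollary 3.2.** *Let $X$ be positively hyperbolic, and suppose that the star of $\operatorname{trop}(X)$ at $w$ is irreducible. Then its lineality space is spanned by $0/\pm1$ vectors with disjoint, non-crossing supports. If $X$ is homogeneous, these are the indicator vectors of a non-crossing partition of $[n]$.*

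*Proof.* The star equals $\operatorname{trop}(Y)=\prod\operatorname{trop}(Y_i)$ for any $Y$ as in Theorem 3.1. ∎

## 4. Curves

The obstruction for curves is a monotonicity property that does not depend on the degree.

**Lemma 4.1.** *Let $Y\subset\mathbb P^3(\mathbb C)$ be an irreducible positively hyperbolic curve whose tropicalization is the union of the rays spanned by $e_1,e_2,e_3,e_4$. For $i=1,2$, let $Z_i$ be the finite set of values of $|x_3/x_4|$ on the torus points of $\operatorname{in}_{e_i}(Y)$. Then $\max Z_1>\max Z_2$.*

*Proof.* Let $\tilde Y$ be the normalization. The rays of $\operatorname{trop}(Y)$ are spanned by the vectors of vanishing orders of the coordinates at points of $\tilde Y$. So each coordinate vanishes somewhere, and no two vanish at the same point. The set $Z_i$ consists of the values of $|x_3/x_4|$ at the zeros of $x_i$.

Put $y_j=(-1)^jx_j$, $h=y_1/y_2$, and $z=y_3/y_4$. By (H1), at every point we have $\operatorname{var}(\operatorname{Im}\lambda y)\le1$ for all $\lambda\in\mathbb C$. This has two consequences.

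(i) *We have $\operatorname{Im}h\cdot\operatorname{Im}z\ge0$.* Suppose that $\operatorname{Re}y$ and $\operatorname{Im}y$ are independent, as otherwise $h$ and $z$ are real. By the Gantmacher–Krein theorem [RVY, Theorem 2.4], they span a plane whose nonzero Plücker coordinates all have the same sign. Up to a common sign, two of these coordinates are $\operatorname{Im}(y_1\bar y_2)$ and $\operatorname{Im}(y_3\bar y_4)$.

(ii) *If $h<0$, then $z\in[0,\infty]$.* Scale so that $y_2=1$. For $\lambda\in H$, the vector $\operatorname{Im}\lambda y$ starts with the signs $-,+$, so its last two entries are nonnegative. As this holds for all $\lambda\in H$, both $y_3$ and $y_4$ are nonnegative reals.

Let $p$ be a zero of $x_2$. Lift the interval $[-\infty,0]$ through the branched cover $h$ to a path from $p$ to a zero $p'$ of $x_1$. By (ii), $z$ takes values in $[0,\infty]$ along this path. Away from finitely many points, $z$ is locally a holomorphic function of $h$ with nonzero real derivative, and this derivative is positive by (i). So $z$ increases strictly along the path, and $z(p')>z(p)\ge0$. ∎

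Identify $\mathbb R^4/\mathbb R\mathbf 1$ with $\mathbb R^3$ by setting $w_4=0$. In the plane $w_3=0$, take the hexagon with consecutive vertices
$$(0,0),\ (1,0),\ (2,1),\ (2,2),\ (1,2),\ (0,1).$$
At the last five vertices attach rays in this plane, with directions $-e_2,\ e_1,\ e_1+e_2,\ e_2,\ -e_1$ respectively. At the origin attach rays in the directions $e_3$ and $e_4$. The resulting curve $\Gamma$ is balanced with all weights one. Its edges are parallel to vectors $e_i$ or to $e_1+e_2$, so it is non-crossing.

**Theorem 4.2.** *The curve $\Gamma$ is not realizable.*

*Proof.* Suppose that $\Gamma=\operatorname{trop}(X)$. For $w\ne0$ on the hexagon, let $Z(w)$ be the set of values of $|x_3/x_4|$ on the torus points of $\operatorname{in}_w(X)$.

The star of $\Gamma$ at $w$ is a line or a tripod, so it is irreducible. Every component $Y$ of $\operatorname{in}_w(X)$ that meets the torus therefore tropicalizes to the whole star. The star lies in the plane $w_3=w_4$, so $x_3/x_4$ is constant on $Y$. For each direction $u$ of the star, $\operatorname{in}_u(Y)$ meets the torus, and $x_3/x_4$ takes the same constant value there. Hence $Z(w+\epsilon u)=Z(w)$ for small $\epsilon>0$. So $Z$ is locally constant on the hexagon minus the origin. This set is connected, and thus $Z(\epsilon e_1)=Z(\epsilon e_2)$.

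The star at the origin consists of the rays $e_1,\dots,e_4$, and it is also irreducible. So Lemma 4.1 applies to every component of $\operatorname{in}_0(X)$ that meets the torus. It gives $\max Z(\epsilon e_1)>\max Z(\epsilon e_2)$, a contradiction. ∎

With multiplicity one, $\Gamma$ is already excluded by Speyer's well-spacedness condition [S2], which is the argument used for the example in [RVY, §5]. Lemma 4.1 is what allows arbitrary multiplicities.

## 5. Fans

### 5.1. Hypersurfaces

Let $S_8$ be the binary matroid on the vectors
$$s=\epsilon_0,\qquad x_i=\epsilon_i,\qquad y_i=\epsilon_i+\epsilon_0\quad(i=1,2,3),\qquad t=\epsilon_1+\epsilon_2+\epsilon_3,$$
where $\epsilon_0,\dots,\epsilon_3$ is a basis of $\mathbb F_2^4$. A *transversal* contains one element from each pair $\{x_i,y_i\}$. It is *odd* or *even* according to how many of the $y_i$ it contains. The bases containing $s$ but not $t$ are the eight sets $\tau\cup s$ with $\tau$ a transversal. They form a cubical face $Q$ of the matroid polytope. The set $\tau\cup t$ is a basis exactly when $\tau$ is odd.

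**Theorem 5.1.** *No homogeneous stable polynomial has a Newton polytope with the same normal fan as the matroid polytope of $S_8$.*

*Proof.* Suppose that $f$ is such a polynomial, with variables named after the elements of $S_8$. We may assume that its coefficients are nonnegative and that no variable divides it. Let $a=\deg_sf$, and let $A,B,C$ be the coefficients of the monomials $s^a$, $s^{a-1}t$, $s^{a-1}$ when $f$ is expanded in $s$ and $t$.

The Newton polytope of $A$ is the face corresponding to $Q$. It is a box with edges parallel to the vectors $e_{x_i}-e_{y_i}$. Each of the six remaining exponents attains its minimum value $0$ on this box, since the same is true for $Q$. By Lemma 2.1,
$$A=g_1(x_1,y_1)\,g_2(x_2,y_2)\,g_3(x_3,y_3),$$
where $g_i$ is a real-rooted form of some degree $m_i$ that contains both $x_i^{m_i}$ and $y_i^{m_i}$.

Each transversal $\tau$ determines a corner monomial of $A$. Let $\rho_\tau\geq 0$ be its coefficient in $B$ divided by its coefficient in $A$. The support of $f$ is $M$-convex, so $\rho_\tau>0$ if and only if $e_t-e_s$ lies in the tangent cone at this corner. Tangent cones depend only on the normal fan. Therefore
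$$\rho_\tau>0\iff\tau\text{ is odd}.\tag{1}$$
In particular $B\neq0$. In the same way $C\ne0$, because $\{x_1,x_2,x_3,y_1\}$ is a basis.

The polynomials $C+uA$ and $C+uB$ are stable. Restrict them to a line $p+\zeta v$ with $p\in\mathbb R^6$ and $v\in\mathbb R^6_{>0}$. Then $C/A$ and $C/B$ are real rational functions of $\zeta$ that map $H$ into its closure, so their real zeros and poles are simple. Taking $v$ general gives
$$\operatorname{mult}_pB\ \ge\ \operatorname{mult}_pA-2\qquad\text{for all }p\in\mathbb R^6.\tag{2}$$
Let $B_0$ be the part of $B$ of degree $m_i$ in each pair $(x_i,y_i)$. It is a linear combination of polynomials obtained from $B$ by scaling the three pairs by positive numbers. Such scalings preserve $\operatorname{mult}_pA$, so (2) also holds for $B_0$.

Now set $y_1=y_2=y_3=1$ and expand $B_0/A$ in partial fractions. It is a linear combination of products $\phi_1(x_1)\phi_2(x_2)\phi_3(x_3)$. Here each $\phi_i$ is either $1$ or a negative power of $x_i-p_i$, for a nonzero real root $p_i$ of $g_i$. A product with three nonconstant factors would contribute a term of total degree at most $-3$ to the Laurent expansion at $(p_1,p_2,p_3)$. This is ruled out by (2).

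So each product that occurs is independent of one of the variables. It follows that the alternating sum of the values of $B_0/A$ over $\{0,\infty\}^3$ vanishes. These values are the numbers $\rho_\tau$, and we get
$$\sum_{\tau\text{ odd}}\rho_\tau=\sum_{\tau\text{ even}}\rho_\tau.$$
This contradicts (1). ∎

### 5.2. Surfaces

For surfaces there is an obstruction that has nothing to do with hyperbolicity, in the spirit of the example of Babaee and Huh [BH]. Our weights are modeled on the Popescu–Rohrlich box [PR].

Identify $\mathbb R^5/\mathbb R\mathbf 1$ with $\mathbb R^4$ by setting $w_5=0$. Put
$$(u_1,u_2,u_3)=(e_1,e_2,-e_1-e_2),\qquad(u_1',u_2',u_3')=(e_3,e_4,-e_3-e_4),$$
and let $(\chi_1,\chi_2,\chi_3)=(1,-1,-1)$. For $i,j\in[3]$ and signs $\epsilon,\eta$, define
$$S=\chi_i\chi_j+\chi_i\eta+\epsilon\chi_j-\epsilon\eta\in\{\pm2\}.$$
Let $\Delta$ be the union of the cones spanned by $\epsilon u_i$ and $\eta u_j'$ for which $S=-2$.

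**Proposition 5.2.** *The fan $\Delta$ is a non-crossing variety that does not contain the tropicalization of any surface.*

*Proof.* Give each cone the weight $(2-S)/4\in\{0,1\}$. For fixed $(j,\eta)$ this weight has the form $a_i+b_\epsilon$, and $\sum_{i,\epsilon}(a_i+b_\epsilon)\epsilon u_i=0$. The same holds for fixed $(i,\epsilon)$, so $\Delta$ is balanced. The partition of a cone consists of two intervals and the complement of their union, so it is non-crossing.

Suppose that an irreducible surface in the four-dimensional torus has its tropicalization in $\Delta$. Its projections to the first two and to the last two coordinates have dimension at most one. So it is a product of two curves.

A nonempty balanced set of rays $\epsilon u_i$ contains a line, with $i$ fixed, or a tripod, with $\epsilon$ fixed. In both cases one of the signs $\chi_i,\epsilon$ is fixed while the other takes both values. The same is true in the second factor. The average of $S$ over the resulting four choices of signs is $\pm1$. Hence some cone of the product has $S\ne-2$, a contradiction. ∎

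### 5.3. Other dimensions

**Theorem 5.3.** *There are non-crossing varieties that are not realizable (a) for all $k\ge1$ and $c\ge2$; (b) among fans, for all $k\ge2$ and $c\ge2$; (c) among fans, for $c=1$ and all $n\ge8$.*

*Proof.* Theorem 4.2 and Proposition 5.2 give the first cases of (a) and (b). For (c), let $\Sigma$ be the union of the walls of the normal fan of the matroid polytope of $S_8$. Each wall spans a hyperplane $w_i=w_j$, so $\Sigma$ is non-crossing. If $\Sigma=\operatorname{trop}(X)$, then $\operatorname{in}_0(X)$ is a positively hyperbolic complex hypersurface with tropicalization $\Sigma$. Its equation contradicts Theorem 5.1.

If $\Sigma\subset\mathbb R^n$ is non-crossing, then so are $\Sigma\times\mathbb R$ and $\{(w,w_n):w\in\Sigma\}$. The first raises $k$ by one, and the second raises $c$ by one. Suppose that one of them is realized by $X$, and discard the components of $X$ that miss the torus. Forgetting the last coordinate maps each remaining component to a variety of dimension $\dim\Sigma$. By (H3), the union of these images realizes $\Sigma$. So both operations preserve non-realizability, and all cases follow. ∎

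## 6. Simple generalized permutohedra

### 6.1. A local criterion for stability

Fix $q=10^{-4}$. In this section stability is also used for Laurent polynomials.

**Lemma 6.1.** *Let $(a_k)_{k\in\mathbb Z}$ be a complex sequence whose support is a finite interval. Suppose that $J_b(z)=\sum_{j=0}^4\binom4ja_{b+j}z^j$ is stable or zero for every $b\in\mathbb Z$. Then $F(z)=\sum_k q^{k^2}a_kz^k$ is stable.*

*Proof.* After shifting indices and rescaling $z$, we may assume that the support is $[0,N]$ with $N\ge1$.

Suppose first that the $a_k$ are real. Put $s_k=\max(|a_k|,\sqrt{|a_{k-1}a_{k+1}|})$, which is positive exactly on $[0,N]$. We claim that
$$s_{k-1}s_{k+1}\ \le\ 54a_k^2-48a_{k-1}a_{k+1}\ \le\ 102s_k^2.\tag{3}$$
Write $J_{k-2}=\sum p_jz^j=\prod_{i=1}^4(u_i+v_iz)$ with $u_i,v_i$ real. For $I\subset[4]$ put $\pi_I=\prod_{i\in I}v_i\prod_{i\notin I}u_i$, and let $M_j=\max_{|I|=j}|\pi_I|$. The sequence $M_j$ is log-concave, and $|a_{k-2+j}|\le M_j$. Therefore
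$$s_{k-1}s_{k+1}\le M_1M_3\le M_2^2\le\sum_{|I|=2}\pi_I^2=p_2^2-2p_1p_3+2p_0p_4.$$
Since $p_0p_4=\pi_I\pi_{[4]\setminus I}$ for every $I$, the sum is at least $6|p_0p_4|$. It is thus at most $\frac32(p_2^2-2p_1p_3)$, which gives (3).

Call $k\in[0,N]$ *large* if $|a_k|\ge s_k/102$. The indices $0$ and $N$ are large. If $k$ is not large, then $s_k^2=|a_{k-1}a_{k+1}|$. In that case (3) shows that $a_{k-1}a_{k+1}<0$ and that both $k-1$ and $k+1$ are large.

Let $\sigma_k=q^{k^2}s_k$ and $\eta=1/500$. By (3), $\sigma_{k-1}\sigma_{k+1}\le\eta^2\sigma_k^2$. Put $r_k=\eta\sigma_k/\sigma_{k+1}$ for $k<N$, and $r_N=\sigma_{N-1}/(\eta\sigma_N)$. These radii increase, and $\sigma_jr_k^j\le\eta^{|j-k|}\sigma_kr_k^k$ for all $j$. Since $2\eta/(1-\eta)<1/102$, the $k$th term determines the sign of $F(\pm r_k)$ whenever $k$ is large.

Let $k<k'$ be consecutive large indices. If $k'=k+1$, then $F$ changes sign on one of the intervals $\pm[r_k,r_{k'}]$. If $k'=k+2$, it changes sign on both. Altogether we obtain $N$ real zeros.

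Now let the $a_k$ be complex, and let $\bar F$ have the conjugate coefficients. For all but finitely many $\theta\in[0,2\pi)$, the sequence $\operatorname{Re}(e^{i\theta}a_k)$ has support $[0,N]$. It satisfies the hypothesis by the Hermite–Biehler theorem. So $e^{i\theta}F+e^{-i\theta}\bar F$ is real-rooted for these $\theta$. In particular, $F$ and $\bar F$ have no common zero in $H$.

If $F$ had zeros in both $H$ and $-H$, then $F/\bar F$ would take the values $0$ and $\infty$ on $H$. Its image is open and connected, so it would contain an arc of the unit circle. This contradicts the real-rootedness just proved. Hence all zeros of $F$ lie in one of the two closed half-planes. Their sum is a positive multiple of $-a_{N-1}/a_N$, as is the sum of the zeros of $J_{N-4}$. So the sum has nonpositive imaginary part, and $F$ has no zeros in $H$. ∎

For an array $c:\mathbb Z^n\to\mathbb R_{\ge0}$ and $b\in\mathbb Z^n$, define the *window*
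$$W_b=\sum_{\delta\in\{0,\dots,4\}^n}c_{b+\delta}\prod_{i=1}^n\binom4{\delta_i}x_i^{\delta_i}.$$

**Theorem 6.2.** *If $c$ has finite $M$-convex support and every window is stable or zero, then $\sum_\alpha q^{\alpha_1^2+\dots+\alpha_n^2}c_\alpha x^\alpha$ is stable.*

*Proof.* We show by induction on $j$ that
$$F_{j,b}=\sum_\alpha c_\alpha\prod_{i\le j}q^{\alpha_i^2}\prod_{i>j}\binom4{\alpha_i-b_i}\,x^\alpha$$
is stable or zero for every $b$. The case $j=0$ is the hypothesis, and the case $j=n$ is the conclusion.

Write $F_{j,b}=\sum_kq^{k^2}x_j^kg_k$, where the $g_k$ do not involve $x_j$ or depend on $b_j$. For each value of $b_j$, the sum $\sum_k\binom4{k-b_j}x_j^kg_k$ equals $F_{j-1,b}$, so it is stable or zero. Hence each $g_k$ is stable or zero. The $k$ with $g_k\ne0$ form an interval, because a nonempty intersection of an $M$-convex set with a box is $M$-convex. Substitute any point of $H^{n-1}$ for the other variables and apply Lemma 6.1. ∎

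### 6.2. The construction

We need two more ingredients. Write $\mathsf e_k$ for the $k$th elementary symmetric polynomial.

**Lemma 6.3.** *For every $N$ there is $\epsilon>0$ with the following property. If $0\le d\le N$, then every real polynomial $f=\sum_{A\subset[N],\,|A|=d}c_Ax^A$ with all $|c_A-1|<\epsilon$ is stable.*

*Proof.* We may assume that $0<d<N$. By [B1, Theorem 5.6], it suffices to show that $\Delta_{ij}f=\partial_if\,\partial_jf-f\,\partial_i\partial_jf$ is nonnegative on $\mathbb R^N$ for all $i\ne j$. Put $k=d-1$. In the other $N-2$ variables we have the known identity (see [GW])
$$\Delta_{ij}\mathsf e_d=\mathsf e_k^2-\mathsf e_{k-1}\mathsf e_{k+1}=\frac1{k+1}\sum_{|I|\le k}\binom k{|I|}^{-1}x^{2I}\,\mathsf e_{k-|I|}(x_l:l\notin I)^2.$$
Indeed, on both sides a monomial with exactly $2s$ exponents equal to one has coefficient $\binom{2s}s/(s+1)$. Thus $\Delta_{ij}\mathsf e_d\ge\frac1{k+1}\sum_{|I|=k}x^{2I}$.

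The difference $\Delta_{ij}f-\Delta_{ij}\mathsf e_d$ is a combination, with coefficients $O(\epsilon)$, of monomials $x^Ix^{I'}$ with $|I|=|I'|=k$. Each of these is at most $(x^{2I}+x^{2I'})/2$ in absolute value. So $\Delta_{ij}f\ge0$ for small $\epsilon$. ∎

Let $\gamma(\ell)=1/(2\ell+1)!$ for $\ell\ge0$, and $\gamma(\ell)=0$ for $\ell<0$.

**Lemma 6.4.** *For every $D$ there are $N\ge D$ and $t_1,\dots,t_N>0$ such that $\mathsf e_\ell(t_1,\dots,t_N)=\gamma(\ell)$ for $0\le\ell\le D$.*

*Proof.* By Euler's product, $\sum\gamma(\ell)z^\ell=\prod_{j\ge1}(1+\tau_jz)$ with $\tau_j=(\pi j)^{-2}$. So it suffices to match the first $D$ power sums of the $\tau_j$. Take $t_j=\tau_j$ for $D<j\le N$. The first $D$ power sums of $t_1,\dots,t_D$ form a local diffeomorphism at $(\tau_1,\dots,\tau_D)$, since these numbers are distinct. For large $N$, a small change of $t_1,\dots,t_D$ therefore compensates for the omitted terms $j>N$. ∎

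For $R\ge2$, let $\gamma_R$ be the sequence that equals $1$ for $\ell\ge R-1$ and has the form $C\lambda^\ell\gamma(\ell)$ for $\ell\le R$. This determines $C,\lambda>0$. Uniformly in $R$,
$$\gamma_R(\ell-1)\gamma_R(\ell+1)/\gamma_R(\ell)^2\to1\qquad\text{as }\ell\to\infty.\tag{4}$$

**Theorem 6.5.** *Let $P\subset\mathbb R^n_{\ge0}$ be a simple integral generalized permutohedron. For all sufficiently large integers $m$, the polytope $mP$ is the Newton polytope of a homogeneous stable polynomial.*

*Proof.* The polytope $P$ is a product of simple generalized permutohedra, each of codimension one in its own set of coordinates. So we may assume that $\dim P=n-1\ge1$. Each facet $F$ of $mP$ is defined by an inequality $\ell_F(\alpha)\ge0$, where $\ell_F$ is an integer minus the sum of some of the coordinates. Put
$$c_\alpha=\prod_F\gamma_R(\ell_F(\alpha))$$
for lattice points $\alpha$ in the affine hull of $mP$, and $c_\alpha=0$ otherwise. The support of $c$ is $mP\cap\mathbb Z^n$.

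By compactness there is $\kappa>0$, depending only on $P$, such that for each $\alpha\in mP$ the facets with $\ell_F(\alpha)\le\kappa m$ share a vertex. We claim that if $R$ is large enough and $\kappa m\ge R+4n$, then every window is stable or zero. The result then follows from Theorem 6.2.

Suppose that the claim fails along a sequence of triples $(R,m,b)$ with $R\to\infty$. For each triple, choose a point $\alpha^0$ of $mP$ in the box $b+\{0,\dots,4\}^n$. The facets with $\ell_F(\alpha^0)\le R+4n$ share a vertex $mv$. Every other facet contributes the factor $1$ throughout the box.

Since $P$ is simple, the edge directions $d_a=e_{a^+}-e_{a^-}$ at $v$ form a directed spanning tree on $[n]$, where the edge $a$ goes from $a^-$ to $a^+$. The functions $\ell_a$ of the facets through $mv$ are the dual coordinates:
$$\alpha=mv+\sum_a\ell_a(\alpha)\,d_a.\tag{5}$$

Pass to a subsequence on which $v$ is fixed and each $\ell_a(\alpha^0)$ is either constant or tends to infinity. Call $a$ *short* in the first case and *long* in the second. Choose $D$ with $D\ge\ell_a(\alpha^0)+4n$ for all short $a$, and take $t_1,\dots,t_N$ from Lemma 6.4.

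For each long $a$, use (4) to write $\gamma_R$ as a positive geometric sequence times a sequence $\tilde\gamma_a$ that tends to $1$ at bounded distance from $\ell_a(\alpha^0)$. Geometric factors only rescale the window and its variables by positive numbers. So, once $R\ge D$, the window $W_b$ is a rescaling of
$$\tilde W=\sum_\delta\ \prod_{a\text{ short}}\mathsf e_{\ell_a(b+\delta)}(t)\prod_{a\text{ long}}\tilde\gamma_a(\ell_a(b+\delta))\prod_i\binom4{\delta_i}x_i^{\delta_i}.$$
The sum is over those $\delta\in\{0,\dots,4\}^n$ with $b+\delta$ in the affine hull of $mP$.

We now obtain $\tilde W$ from the polynomials of Lemma 6.3. Place four variables $x_{i1},\dots,x_{i4}$ at each $i\in[n]$. For each short $a$ and each $j\in[N]$, place a variable $u_{aj}$ at $a^-$ and a variable $u'_{aj}$ at $a^+$. For a set $A$ of variables, let $\nu_i(A)$ be the number of its members placed at $i$. Put
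$$\mu=mv-b+N\sum_{a\text{ short}}e_{a^+}.$$
Let $V\subset[n]$ be a component of the forest of long edges. For an edge $a$ of $V$, let $V_a$ be the component of $a^-$ after $a$ is deleted from $V$. Put $p_a(A)=\sum_{i\in V_a}(\mu_i-\nu_i(A))$. Define
$$G_V=\sum_A\ \prod_{a\text{ in }V}\tilde\gamma_a(p_a(A))\prod_{y\in A}y,$$
where $A$ runs over the sets of $\sum_{i\in V}\mu_i$ variables placed in $V$.

Consider a set $A$ that contains exactly one of $u_{aj},u'_{aj}$ for each pair $(a,j)$. Suppose that it contains $\delta_i$ of the variables $x_{ij}$ for each $i$, and $p_a$ of the variables $u_{aj}$ for each short $a$. Then
$$\nu(A)-\mu=b+\delta-mv-\sum_{a\text{ short}}p_ad_a.$$
The monomial of $A$ has the right degrees to occur in $\prod_VG_V$ exactly when this vector sums to zero on every $V$. In that case the vector equals $\sum_{a\text{ long}}p_a(A)d_a$. By (5), this happens exactly when $b+\delta$ lies in the affine hull and $p_a=\ell_a(b+\delta)$ for all short $a$. We then have $p_a(A)=\ell_a(b+\delta)$ for all long $a$.

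Some such set $A$ has $b+\delta=\alpha^0$, and the number of variables is fixed. So all the values $p_a(A)$ in $G_V$ stay at bounded distance from $\ell_a(\alpha^0)$. The coefficients of $G_V$ therefore tend to $1$, and $G_V$ is eventually stable by Lemma 6.3.

Finally, in $\prod_VG_V$ substitute
$$x_{ij}=x_i,\qquad u_{aj}=t_jz_{aj},\qquad u'_{aj}=z_{aj},$$
and take the coefficient of $\prod_{a,j}z_{aj}$. The result is stable or zero, and by the computation above it equals $\tilde W$. This contradicts the choice of the sequence. ∎

**Corollary 6.6.** *Let $r$ be an integral polymatroid rank function that is strictly submodular on all incomparable pairs of sets. Then $mr$ is hyperbolic for all large $m$. Consequently, every homogeneous linear inequality valid for hyperbolic polymatroids is valid for all polymatroids. However, no positive multiple of the rank function of $S_8$ is hyperbolic.*

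*Proof.* The normal fan of the base polytope of $r$ is the braid fan. So the polytope is simple, and Theorem 6.5 applies. For an arbitrary integral polymatroid $r$, the functions $S\mapsto Mr(S)+|S|(2n-|S|)$ are strictly submodular polymatroids. After division by $M$ they tend to $r$ as $M\to\infty$. The last statement follows from Theorem 5.1. ∎

## 7. Questions and future directions

Our results do not characterize the realizable non-crossing varieties. We close with three problems in that direction. The proof of Theorem 5.1 needs eight variables, and the proof of Theorem 6.5 needs the edges at each vertex to form a tree.

**Question 7.1.** Is every non-crossing hypersurface with $4\le n\le7$ realizable? In particular, is some multiple of the Fano matroid hyperbolic?

The argument for Theorem 4.2 can be run along other cycles that lie in a hyperplane $w_i=w_j$.

**Question 7.2.** Which non-crossing curves of genus one are realizable?

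Corollary 6.6 shows that Newton polytopes of stable polynomials are dense, up to scaling, among generalized permutohedra in the nonnegative orthant.

**Question 7.3.** Is there a similar density statement for curves, or for hypersurfaces with non-constant coefficients?

## References

[AB] N. Amini, P. Brändén, *Non-representable hyperbolic matroids*, Adv. Math. 334 (2018).

[ARW] F. Ardila, F. Rincón, L. Williams, *Positroids and non-crossing partitions*, Trans. Amer. Math. Soc. 368 (2016).

[BH] F. Babaee, J. Huh, *A tropical approach to a generalized Hodge conjecture for positive currents*, Duke Math. J. 166 (2017).

[B1] P. Brändén, *Polynomials with the half-plane property and matroid theory*, Adv. Math. 216 (2007).

[B2] P. Brändén, *Discrete concavity and the half-plane property*, SIAM J. Discrete Math. 24 (2010).

[B3] P. Brändén, *Obstructions to determinantal representability*, Adv. Math. 226 (2011).

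[BG] P. Brändén, R. González D'León, *On the half-plane property and the Tutte group of a matroid*, J. Combin. Theory Ser. B 100 (2010).

[COSW] Y.-B. Choe, J. Oxley, A. Sokal, D. Wagner, *Homogeneous multivariate polynomials with the half-plane property*, Adv. in Appl. Math. 32 (2004).

[FR] G. François, J. Rau, *The diagonal of tropical matroid varieties and cycle intersections*, Collect. Math. 64 (2013).

[GW] W. Gao, D. Wagner, *Highly symmetric matroids, the strong Rayleigh property, and sums of squares*, arXiv:1411.7735.

[H] J. I. Hutchinson, *On a remarkable class of entire functions*, Trans. Amer. Math. Soc. 25 (1923).

[MS] D. Maclagan, B. Sturmfels, *Introduction to Tropical Geometry*, Amer. Math. Soc., 2015.

[PR] S. Popescu, D. Rohrlich, *Quantum nonlocality as an axiom*, Found. Phys. 24 (1994).

[RVY] F. Rincón, C. Vinzant, J. Yu, *Positively hyperbolic varieties, tropicalization, and positroids*, arXiv:1907.08545.

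[SV] E. Shamovich, V. Vinnikov, *Livsic-type determinantal representations and hyperbolicity*, Adv. Math. 329 (2018).

[S1] D. Speyer, *Horn's problem, Vinnikov curves, and the hive cone*, Duke Math. J. 127 (2005).

[S2] D. Speyer, *Parameterizing tropical curves I: Curves of genus zero and one*, Algebra Number Theory 8 (2014).

[W] D. Wagner, *Multivariate stable polynomials: theory and applications*, Bull. Amer. Math. Soc. 48 (2011).
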